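\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\KK}{\boldsymbol K}
\newcommand{\G}{\mathscr G}
\newcommand{\PP}{\mathscr P}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathsf E}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
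\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Singular Legendrians and relative Ginzburg algebras with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq4$ we realize the $n$-dimensional relative Ginzburg algebra of every graded ice quiver with integral potential, together with its Ginzburg morphism, as the Chekanov--Eliashberg dg-algebra of a singular Legendrian in the boundary of a subcritical Weinstein $2n$-manifold. For $n=4$ we invert $2$. The bound on $n$ is sharp: in characteristic zero there is a quiver with potential whose $3$-Calabi--Yau category does not embed in the proper modules over the wrapped Fukaya category of any Calabi--Yau Weinstein manifold. After reducing the grading modulo a positive even number, every $3$-dimensional Ginzburg morphism with integral potential is an Orlov functor.
\end{abstract}

\maketitle
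\tableofcontents

\section{Introduction}

Fix a field $\kk$ and a triple $(Q,F,W)$. Here $Q$ is a finite graded quiver, $F$ is a subquiver whose vertices and arrows we call \emph{frozen}, and $W$ is a \emph{potential} of degree $3-n$, that is, a finite integer linear combination of oriented cycles of positive length and degree $3-n$. Loops, multiple arrows, and cycles of length one or two are allowed. The triple determines a relative Ginzburg algebra and a morphism $G\colon\G_{n-1}(F)\to\G_n(Q,F,W)$, see Section~\ref{sec:alg}.

Let $Z_0$ be a subcritical Weinstein $2n$-manifold. A singular Legendrian $\varLambda\subset\partial Z_0$ has \emph{type $(Q,F)$} if it is a union of spheres indexed by $Q_0$ with the following properties. The frozen spheres form the core of a Weinstein hypersurface $V$ which is a plumbing of copies of $T^*S^{n-1}$ along $F$, and the remaining spheres form an embedded link disjoint from $V$. Such a Legendrian has a Chekanov--Eliashberg dg-algebra $CE^*(\varLambda;Z_0)$, which contains the dg-algebra $\mathcal B$ of the attaching link of $V$ \cite{AE}.

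Asplund \cite[Theorem 1.1]{Asp} realized $G$ as such an inclusion when $n\geq4$, all arrows have degree zero and $W=0$. He posed the problem of doing so for non-zero potentials. We solve it in the same range of dimensions.

\begin{thm}\label{thm:main}
Let $n\geq4$ and let $(Q,F,W)$ be as above. If $n=4$ and $W\neq0$, assume that $\operatorname{char}\kk\neq2$. There are a subcritical Weinstein $2n$-manifold $Z_0$ with trivialized canonical bundle, a singular Legendrian $\varLambda\subset\partial Z_0$ of type $(Q,F)$, and a homotopy commutative diagram
\[
\begin{tikzcd}[row sep=scriptsize]
\mathcal B \rar[hook] \dar{\simeq} & CE^*(\varLambda;Z_0)\dar{\simeq}\\
\G_{n-1}(F)\rar{G} & \G_n(Q,F,W)
\end{tikzcd}
\]
whose vertical arrows are quasi-isomorphisms of dg-algebras.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Chekanov--Eliashberg dg-algebras are defined over the prime field. Since rescaling $W$ does not change $G$ up to isomorphism, the theorem covers all potentials with coefficients in the prime field.
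\item We obtain $\varLambda$ by cancelling handles, and we do not claim that its spheres are unknots.
\end{enumerate}
\end{rmk}

Attaching handles to the non-frozen spheres gives a Weinstein pair $(X,V)$ whose Orlov functor $\W(V)\to\W(X,V)$ is Morita equivalent to $G$. In this form the result also holds for cyclic gradings. It then applies to the ungraded quivers with potential of cluster theory.

\begin{thm}\label{thm:cyclic}
Suppose that all arrows of $Q$ have degree zero, and let $\mu>0$ be even. For every $F$ and $W$ there is a $\Z/\mu$-graded Weinstein pair of dimension $2\mu+6$ whose Orlov functor is Morita equivalent to $G\colon\G_2(F)\to\G_3(Q,F,W)$, with the grading reduced modulo $\mu$.
\end{thm}

With integer gradings, the problem has a negative answer for $n=3$. Let $\mathcal S(Q,W)$ be the full dg-subcategory of the derived category of $\G_3(Q,\varnothing,W)$ on the simple modules at the vertices.

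\begin{thm}\label{thm:three}
Let $\operatorname{char}\kk=0$. There is a quiver $Q$ with two vertices and arrows of degree zero, and a potential $W$ with terms of length three and four, with the following property. Let $X$ be a Weinstein manifold of any dimension, graded by a trivialization of its canonical bundle and with any background class. Then $\mathcal S(Q,W)$ does not embed fully faithfully in the dg-category of proper $\W(X)$-modules.
\end{thm}

The dg-algebra of a link of spheres in the boundary of a subcritical manifold is Morita equivalent to the wrapped Fukaya category of the surgery. Hence Theorem~\ref{thm:main} is false for $n=3$, already for $F=\varnothing$. Completing the Ginzburg algebra does not help, because this does not change $\mathcal S(Q,W)$. It also follows that $\mathcal S(Q,W)$ is not a full subcategory of the compact Fukaya category of any such $X$.

\subsection{Related results}
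\begin{itemize}
\item For $F=\varnothing$, $W=0$ and $n\geq3$, Ginzburg algebras are realized by plumbings. See Asplund \cite{Asp2} and, for graded quivers, Karabas--Lee \cite{KL}, whose local-to-global approach we follow. For $n=2$ plumbings give multiplicative preprojective algebras \cite{EtL}.
\item For $n=3$, Li \cite{Li} realized particular Ginzburg algebras with potential as Chekanov--Eliashberg dg-algebras. Smith \cite{Sm} embedded $\mathcal S(Q,W)$ in Fukaya categories of quasi-projective threefolds for quivers coming from triangulated surfaces.
\item The morphism $G$ is a deformed relative Calabi--Yau completion \cite{Ke,Ye,Wu,FW}. Our gluing is a geometric version of the algebraic description of deformed completions as pushouts \cite{Ke,BCS}.
\item The obstruction behind Theorem~\ref{thm:three} concerns the differential forms on moduli of objects studied in \cite{BD2}. Our use of $K$-theory is modelled on the $K_2$-Lagrangian property of character varieties of $3$-manifolds, see \cite{DGG}. The use of cross-ratios to obstruct algebraization goes back to Whitney.
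\end{itemize}

\subsection{Outline of the proof}
\begin{enumerate}
\item Add to $F$ a disjoint cyclic quiver for each term of $W$. This gives a morphism of quivers $\phi\colon E\to Q$ which is no longer injective.
\item Realize $\phi$, with zero potential, by a Weinstein sector built from complements of graphs in $S^n$. This is where $n\geq4$ is needed.
\item Cap off each cyclic boundary component by a sector which sets the dual arrows equal to the cyclic derivatives of the cycle.
\item Cancel the critical handles created by the gluing.
\end{enumerate}
For Theorem~\ref{thm:three} we show that the Calabi--Yau structure of a Weinstein $6$-manifold induces $3$-forms with at most simple poles. We then choose $W$ so as to force a double pole.

\subsection{Future directions}
We do not know whether Theorem~\ref{thm:main} holds for $n=4$ and $W\ne0$ in characteristic two. Nor do we determine exactly which potentials are realizable for $n=3$. Lemma~\ref{lma:K} gives a necessary condition.

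\section{Relative Ginzburg algebras}\label{sec:alg}

Gradings are cohomological and take values in $\Z/\mu$ for an even $\mu\geq0$, where $\mu=0$ in Theorems~\ref{thm:main} and~\ref{thm:three}. Paths are composed from left to right, and path algebras are regarded as categories. Commutators are graded. For a cycle $c$ and a vertex $v$ put
\[
\partial_ac=\sum_{c=paq}(-1)^{|a|+|p||aq|}qp,\qquad
[a,a^*]_v=\sum_{a\colon v\to\bullet}aa^*-\sum_{a\colon\bullet\to v}(-1)^{|a||a^*|}a^*a,
\]
where the last two sums run over the arrows $a$ for which $a^*$ is defined. The sum $\sum_a(-1)^{|a|}[a,\partial_ac]$ telescopes to zero. This gives $d^2=0$ below.

\begin{dfn}
The \emph{relative Ginzburg algebra} $\G_n(Q,F,W)$ is freely generated by the arrows $a$ of $Q$, a reversed arrow $a^*$ of degree $2-n-|a|$ for each non-frozen $a$, and a loop $h_v$ of degree $1-n$ at each non-frozen $v$. The differential is
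\[
da=0,\qquad da^*=\partial_aW,\qquad dh_v=[a,a^*]_v.
\]
We write $\G_{n-1}(F)=\G_{n-1}(F,\varnothing,0)$ and denote its generators by $f,f^\vee,t_u$. The \emph{Ginzburg morphism} is given by
\[
G(f)=f,\qquad G(f^\vee)=-(-1)^{|f|}\partial_fW,\qquad G(t_u)=[a,a^*]_u.
\]
\end{dfn}

We need a larger model, which makes sense for any morphism of graded quivers.

\begin{dfn}
For $\phi\colon E\to Q$ let $\PP(\phi,W)$ have vertex set $Q_0$ and be freely generated by $a,a^*,h_v$ for \emph{all} arrows and vertices of $Q$, and by $f^\vee,t_u$ for all arrows and vertices of $E$. The degrees are as above. The elements $a$ and $f^\vee$ are closed, and
\[
dt_u=[f,f^\vee]_u,\qquad
da^*=\partial_aW+(-1)^{|a|}\sum_{\phi(f)=a}f^\vee,\qquad
dh_v=[a,a^*]_v-\sum_{\phi(u)=v}t_u,
\]
where $f$ stands for $\phi(f)$. There is a tautological morphism $\G_{n-1}(E)\to\PP(\phi,W)$.
\end{dfn}

\begin{lma}\label{lma:reduce}
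If $\phi$ is the inclusion $F\subset Q$, there is a quasi-isomorphism $\PP(\phi,W)\to\G_n(Q,F,W)$ whose composition with the tautological morphism is $G$.
\end{lma}
\begin{proof}
For frozen $a$ and $v$, replace the generators $a^\vee$ and $t_v$ by $da^*$ and $dh_v$. This exhibits $\PP(\phi,W)$ as $\G_n(Q,F,W)$ with the acyclic pairs $(a^*,da^*)$ and $(h_v,dh_v)$ freely adjoined. Send these pairs to zero.
\end{proof}

\section{Stopped Weinstein manifold associated to an ice quiver with potential}

In this section and the next, $n\geq4$ and $m=n-1$. We work over $R=\Z$, except that $R=\Z[\frac12]$ when $n=4$ and $W\ne0$, and we extend scalars to $\kk$ at the end. Colimits of categories are homotopy colimits, taken up to Morita equivalence. Weinstein manifolds have finite type. We pass freely between Weinstein sectors and Weinstein pairs \cite{GPS2}.

\subsection{Foams and sectors}

\begin{dfn}
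A \emph{foam} $\X$ of dimension $d$ consists of finitely many compact connected $d$-manifolds, called \emph{sheets}, and finitely many compact connected $(d-1)$-manifolds, called \emph{seams}. Both may have boundary. Each seam comes with a cyclically ordered list of $r\geq1$ embeddings into the boundaries of the sheets, and $r$ is its \emph{valency}. All these embeddings have disjoint images. The \emph{boundary} $\partial\X$ is the foam formed by the boundaries of the seams and the remaining parts of the boundaries of the sheets.
\end{dfn}

We also write $\X$ for the space obtained by gluing. Let $\varDelta_r$ be the sector given by a disk with $r$ stops. Then $\W(\varDelta_r)$ is the path category of the linear quiver with $r-1$ vertices, and gluing $\varDelta_r$ to $\varDelta_s$ along a stop gives $\varDelta_{r+s-2}$. For $r=3$ we write $\W(\varDelta_3)=\{a\colon x\to y\}$, and the three stops correspond to $x$, $y$ and $\Cone(a)$. We call the corresponding sheets at a trivalent seam its first, second and third sheet.

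Give each sheet $M$ corners along the boundaries of the seams. For each seam $N$, glue $T^*N\times\varDelta_r$ to the sectors $T^*M$ using the $r$ embeddings. The result is a Weinstein sector $X(\X)$, and the hypersurface of the associated pair is $X(\partial\X)$. The vertical polarizations of the cotangent bundles, together with line fields on the $\varDelta_r$, polarize $X(\X)$ and hence grade it. The line field on $\varDelta_3$ can be chosen to give $a$ any degree.

Let $\LL(Y)$ be the dg-category whose objects are the points of $Y$ and whose morphisms are chains on spaces of Moore paths. For the orientation data defined by the polarization, $\W(T^*M)\simeq\LL(M)$ naturally in codimension zero embeddings, with points corresponding to cotangent fibers \cite{Ab,GPS2,GPS3}. The K\"unneth theorem and descent for Weinstein sectorial covers \cite[Theorems 1.5 and 1.35]{GPS2} therefore give
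\begin{equation}\label{eq:descent}
\W(X(\X))\simeq\colim\Bigl(\coprod_M\LL(M)\longleftarrow\coprod_{N\hookrightarrow\partial M}\LL(N)\longrightarrow\coprod_N\LL(N)\otimes\W(\varDelta_r)\Bigr).
\end{equation}
The Orlov functor is the map induced by the inclusions on the corresponding diagram for $\partial\X$. Likewise, gluing two sectors along a Weinstein boundary component gives the pushout of their categories \cite[Theorem 1.28]{GPS2}.

We use the standard orientation data, without background class. For these, $\W(T^*M)$ is $\LL(M)$ twisted by the local system of spin structures along paths. They are isomorphic to the orientation data of the polarization if $H^2(\X;\Z/2)=0$, uniquely up to $H^1(\X;\Z/2)$; see \cite[Section 5.3]{GPS3}. This vanishing will hold whenever we apply \eqref{eq:descent}.

\subsection{Plumbings}
A \emph{plumbing foam} for a quiver $E$ is an $m$-dimensional foam of the following form. For each arrow $f\colon u\to u'$ there is a trivalent seam $S_f=S^{m-1}$. Its sheets are $L_u$, $L_{u'}$ and a disk $D_f$, in this order. The sheet $L_u$ is an $m$-sphere with one round hole for each end of an arrow at $u$, and the gluing maps are orthogonal.

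\begin{lma}\label{lma:plumb}
The Weinstein manifold of a plumbing foam is deformation equivalent to a plumbing of copies of $T^*S^m$ along $E$, with the cotangent fibers of the $L_u$ as cocores. Reversing an arrow $f$, and composing the gluing map of $S_f$ to its second sheet with the antipodal map, changes the manifold only by a deformation. These deformations are supported near the disks $D_f$.
\end{lma}
\begin{proof}
We use the description in \cite[Section 6.2]{GPS3}. A neighborhood of a plumbing point is the sector $T^*D^m$ stopped at the boundary of the fiber over $0$. Move this stop by the Reeb flow for a small time $\pm\varepsilon$, so that a unit covector $\xi$ moves to the point $\pm\varepsilon\xi$. The stop becomes the outward or inward conormal of a small sphere. In both cases we get the sector of a trivalent seam $S^{m-1}$, whose sheets are the exterior of the sphere, the conormal and the small disk. The two cyclic orders are opposite, and the two parametrizations of the seam by $\xi$ are antipodal.
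\end{proof}

If the underlying graph of $E$ is a cycle, the cylinders $L_u$ form a sphere bundle over a circle. The foam is then determined by the determinant of the monodromy, which we call its \emph{sign}. The reversal in Lemma~\ref{lma:plumb} multiplies the sign by $(-1)^m$.

\subsection{The foam of a morphism of quivers}\label{sec:foam}
Let $\phi\colon E\to Q$ be a morphism of $\Z$-graded quivers. For an end $\alpha$ of an arrow $a$ of either quiver, put $\epsilon_\alpha=1$ if $\alpha$ is the tail and $\epsilon_\alpha=-(-1)^{|a|}$ if it is the head.

For each arrow $a$ of $Q$ let $U_a$ be a copy of the unit ball in $\R^n$. Choose disjoint small round disks $D_f\subset\partial U_a$ with centers in $\R^3$, one for each $f\in\phi^{-1}(a)$. Let $N_a\subset\partial U_a$ be the complement of their interiors. Orient $N_a$, and orient the spheres $S_f=\partial D_f$ as its boundary.

For each vertex $v$ of $Q$ define a bipartite graph $\varGamma_v$. Its vertices are the ends $\alpha$ at $v$ and the vertices $u\in\phi^{-1}(v)$. Each end $e$ at such a $u$ gives an edge from $u$ to $\phi(e)$. Embed $\varGamma_v$ in $\R^3\subset\R^n\subset S^n$, thicken it to a union of round balls and thin round tubes, and let $M_v$ be the closure of the complement. By placing the balls first and drawing the edges afterwards, we arrange the following for each end $\alpha$ of an arrow $a$.
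\begin{itemize}
\item The ball at $\alpha$ is identified with $U_a$ by a translation and an element of $O(3)$, and the tube belonging to an end of $f$ is attached along $D_f$.
\item The resulting embedding $N_a\to\partial M_v$ multiplies orientations by $\epsilon_\alpha$.
\end{itemize}
The rest of $\partial M_v$ consists of one holed sphere $L_u$ for each $u\in\phi^{-1}(v)$.

Let $\X(\phi)$ be the foam with a trivalent seam $N_a$ for each $a\colon v\to w$, whose sheets are $M_v$, $M_w$ and $U_a$, in this order. Its boundary is a plumbing foam for $E$. Orienting $L_u$ opposite to $\partial M_v$, we have
\begin{equation}\label{eq:bdry}
\partial N_a=\sum_{\phi(f)=a}S_f,\qquad
\partial L_u=\sum_{e\text{ at }u}\epsilon_eS_e,\qquad
\partial M_v=\sum_{\alpha\text{ at }v}\epsilon_\alpha N_\alpha-\sum_{\phi(u)=v}L_u.
\end{equation}
Here $S_e$ and $N_\alpha$ denote the copies of $S_f$ and $N_a$ at the given ends. By the second formula, a component of $E$ which is an oriented cycle $c$ gives a plumbing foam of sign $(-1)^{|c|}$.

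Choose the line field at $N_a$ so that the generator of $\W(\varDelta_3)$ has degree $|a|$. It then makes $\pm|a|$ half turns between the first two sheets. The orientations of these sheets agree across $N_a$ exactly when $|a|$ is even. So the polarization is orientable, and the grading comes from a trivialization of the canonical bundle.

All sheets and seams are simply connected. By Mayer--Vietoris, $H_1(\X(\phi))$ is free and $H_2(\X(\phi))$ is generated by the groups $H_2(M_v)$. By Alexander duality these vanish for $n>4$ and are generated by the spheres $S_f=\partial D_f$ for $n=4$. Hence $H^2(\X(\phi);\Z/2)=0$.

\subsection{Caps}
For $\ell\geq1$ define a contractible $n$-dimensional foam $\T_\ell$ with two seams.
\begin{itemize}
\item The seam $N'=S^{m-1}\times[0,1]$ is trivalent. Its first two sheets are collars $N'\times[0,1]$, and its third sheet is $U=D^m\times[0,1]$.
\item The seam $N''=\frac12D^m\times\{0\}\subset\partial U$ has valency $\ell$. Its other $\ell-1$ sheets are collars $N''\times[0,1]$.
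\end{itemize}

\begin{lma}\label{lma:capbdry}
$X(\partial\T_\ell)$ is deformation equivalent to the Weinstein manifold of the plumbing foam of sign $(-1)^m$ for the oriented cycle $f_1\cdots f_\ell$.
\end{lma}
\begin{proof}
The foam $\partial\T_\ell$ has three seams. The seam $S^{m-1}\times\{1\}$ is trivalent and its third sheet is a disk; call its arrow $b$. Its first two sheets are cylinders, and they are also the first two sheets of $S^{m-1}\times\{0\}$. The third sheet of the latter seam is a cylinder leading to $\partial N''$, and the remaining sheets at $\partial N''$ are disks.

The last two seams and the cylinder between them contribute $T^*S^{m-1}\times(\varDelta_3\cup\varDelta_\ell)=T^*S^{m-1}\times\varDelta_{\ell+1}$. Decompose $\varDelta_{\ell+1}$ instead as a chain of $\ell-1$ copies of $\varDelta_3$, or as a strip if $\ell=1$. We obtain the plumbing foam of sign $+1$ for the quiver formed by a path $f_1\cdots f_{\ell-1}$ and a parallel arrow $b$. Now reverse $b$ by Lemma~\ref{lma:plumb}, and call the new arrow $f_\ell$.
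\end{proof}

\subsection{The Weinstein pair}\label{sec:pair}
Write $W=\sum_j\delta_jc_j$, where $\delta_j=\pm1$ and the $c_j$ are cycles, not necessarily distinct, of lengths $\ell_j$. Lift the degrees of the arrows to $\Z$. Let $O_j$ be the oriented cyclic quiver of length $\ell_j$, mapped to $Q$ along $c_j$. Let $F^+\subset Q$ have vertex set $Q_0$ and arrow set $F_1$. We obtain
\[
\phi\colon E=F^+\sqcup\bigsqcup_jO_j\longrightarrow Q,\qquad X(\partial\X(\phi))=V^+\sqcup\bigsqcup_jP_j.
\]
The foam of $P_j$ has sign $(-1)^{3-n}=(-1)^m$. By Lemma~\ref{lma:capbdry} we can glue $X(\T_{\ell_j})$ to $X(\X(\phi))$ along $P_j$. The precise identification depends on $\delta_j$ and is chosen in Proposition~\ref{prp:cap}. Let $(Z_0,V^+)$ be the resulting pair, and let $\varLambda$ be the core of the plumbing $V^+$. It has type $(Q,F)$.

\begin{lma}\label{lma:sub}
For any choice of the identifications, $Z_0$ is subcritical up to Weinstein homotopy.
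\end{lma}
\begin{proof}
Let $\overline X(\X)$ be the ambient manifold of the pair associated to a foam $\X$. Choose Morse functions on the seams and sheets which increase away from the seams and towards $\partial\X$. Add the Hamiltonian lifts of small multiples of their gradients to the Liouville field. This gives a Weinstein structure on $\overline X(\X)$ with the same critical points and indices. Its critical handles therefore correspond to local maxima on sheets, and a sheet which meets $\partial\X$ needs none. In particular $\overline X(\T_\ell)$ is subcritical.

For each vertex $u$ of each $O_j$ choose an arc $\gamma_u\subset M_v$, where $v=\phi(u)$, from a point $p_u\in L_u$ to the sheet $L_v$ belonging to $F^+$. Take these arcs disjoint. Their complement is connected, so we can choose the function on $M_v$ without local maxima and with $\gamma_u$ the ascending manifold of a critical point of index $n-1$. Let $H_u$ be the corresponding handle. Its cocore is $T^*M_v|_{\gamma_u}$, so its belt sphere meets $\bigsqcup_jP_j$ exactly in the cotangent fiber at $p_u$.

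The only sheets of $\X(\phi)$ which miss the boundary are the balls $U_a$ with $\phi^{-1}(a)=\varnothing$. Give each of them a single maximum. It is joined by a single transverse trajectory to the maximum of $N_a=S^m$. Such a pair of critical points can be cancelled by a Weinstein homotopy \cite[Proposition 12.22]{CE}. So $\overline X(\X(\phi))$ is subcritical, and we may attach the handles $H_u$ last.

The manifold $Z_0$ is obtained by joining $\overline X(\X(\phi))$ to the $\overline X(\T_{\ell_j})$ with the handles $P_j\times T^*[0,1]$. These consist of one handle of index $i+1$ for each $i$-handle of $P_j$; see \cite[Section 2]{AE}. By Lemma~\ref{lma:plumb} we may assume that $P_j$ has exactly one $m$-handle for each vertex $u$, with cocore the fiber at $p_u$. The attaching sphere of the corresponding $n$-handle meets $\partial\overline X(\X(\phi))$ in the core of this $m$-handle. It therefore meets the belt sphere of $H_u$ once, transversely, and misses the belt spheres of the other $H_{u'}$. Hence all critical handles cancel.
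\end{proof}

\section{Proof of the main theorem}

\subsection{Local computations}
For a complex $J$ of finitely generated free $R$-modules, let $T(J)$ be its tensor algebra, augmented by $J\mapsto0$.

\begin{lma}\label{lma:seam}
Consider the pushout of $T(J)\otimes\W(\varDelta_3)\leftarrow T(J)\to R$, where the left functor is given by the object $\Cone(a)$. Naturally in $J$, it is freely generated by the closed morphism $a\colon x\to y$ and by morphisms $\bar z\colon y\to x$ depending linearly on $z\in J$, with
\[
|\bar z|=|z|-|a|,\qquad d\bar z=(-1)^{|a|}\overline{dz}.
\]
The functors from $T(J)$ given by $x$ and $y$ are $z\mapsto a\bar z$ and $z\mapsto(-1)^{|a||z|}\bar za$.
\end{lma}
\begin{proof}
Suppose first that $|a|=0$. A functor from the pushout to a pretriangulated category consists of a closed morphism $a\colon x\to y$, a chain map from $J$ to the endomorphism complex $\End(a)$ of this arrow, and a nullhomotopy of the composite $J\to\End(\Cone a)$. The complex $\End(a)$ consists of the triangular matrices in $\End(\Cone a)$, and the quotient is $\Hom(y,x)[1]$. So the homotopy fiber of the inclusion is $\Hom(y,x)$, and it maps to $\End(a)$ by $\theta\mapsto\operatorname{diag}(a\theta,\theta a)$. The Yoneda lemma gives the claim and its naturality. The general case follows by shifting $y$, which introduces the stated Koszul signs.
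\end{proof}

Let $\mathcal I$ be the category whose objects are the manifolds $S_f,N_a,L_u,M_v$ of Section~\ref{sec:foam}, for $\phi$ as in Section~\ref{sec:pair}, and whose morphisms are the face inclusions. For $Y\in\mathcal I$ let $J(Y)$ have one generator of degree $1-\dim Y'$ for each morphism $Y'\to Y$, including the identity. We denote the generators belonging to $S,N,L,M$ by $z,s,t,h$, and define the differential by \eqref{eq:bdry}:
\begin{equation}\label{eq:J}
ds_a=\sum z_f,\qquad dt_u=\sum\epsilon_ez_e,\qquad dh_v=\sum\epsilon_\alpha s_\alpha-\sum t_u.
\end{equation}
Thus $J$ is a semifree $\mathcal I$-diagram of complexes with one cell for each object.

\begin{lma}\label{lma:linear}
The $\mathcal I$-diagrams of augmented dg-categories $\LL(Y)$ and $T(J(Y))$ are equivalent. The class of $z_f$ corresponds to the generator of $H_{m-2}(\varOmega S_f;\Z)$.
\end{lma}
\begin{proof}
Each $Y$ is homotopy equivalent to a possibly empty wedge of spheres of dimensions $m-1$ and $m$. For $M_v$ this follows from simple connectivity and Alexander duality. Let $\widetilde C(Y)$ be the kernel of the augmentation of the singular chains, graded negatively. Sending generators to fundamental chains defines a map of diagrams
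\[
\iota\colon J(Y)\to\widetilde C(Y)[-1].
\]
It is a quasi-isomorphism. This is clear for spheres with holes. The complex $J(M_v)$ is, up to shift and signs, the augmented cochain complex of $\varGamma_v$, and there $\iota$ is Alexander duality.

The augmentation $\LL(Y)\to R$ induces a map on spaces of objects. Its fiber is simply connected, because all objects of $\LL(Y)$ are isomorphic and have $H^0\End=R$. The nerve of $\mathcal I$ has dimension at most two, so these fibers admit a homotopy coherent section. Hence $\LL$ is equivalent to a diagram of augmented dg-algebras $A(Y)\simeq C_{-*}(\varOmega Y)$. Since $R\otimes^{\mathbb L}_{\LL(Y)}R$ is naturally the chain complex of $Y$, the bar construction gives a map of diagrams
\[
\sigma\colon\bar A(Y)\to\widetilde C(Y)[-1]
\]
defined on the augmentation ideals. By the Bott--Samelson theorem, $H^*A(Y)$ is a tensor algebra and $\sigma$ induces the projection onto its indecomposables. It therefore suffices to lift $\iota$ through $\sigma$ up to homotopy, since the multiplicative extension $T(J)\to A$ of a lift is a quasi-isomorphism.

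We lift cell by cell. The cohomology of the fiber of $\sigma$ consists of the decomposables, so it lies in degrees at most $4-2m$. The obstruction for a cell of degree $i$ lies in degree $i+1\geq1-m$. For $m\geq4$ all obstructions vanish. For $m=3$ only the cells $h_v$ can be obstructed, and the obstruction lies in $H_2(M_v)^{\otimes2}$. If $W=0$, then $\varGamma_v$ is a forest and this group is zero.

In the remaining case $n=4$ and $2$ is invertible. The reflection of $\R^4$ in $\R^3$ acts on every $Y$, compatibly with $\mathcal I$. It reverses orientation, has fixed points, and acts by $-1$ on $H_2(Y)$. Restrict the objects of $\LL(Y)$ to the fixed points. The eigenspaces of the reflection then give all complexes an additional $\Z/2$-grading. Run the whole argument with this grading, taking odd fundamental chains and declaring $J$ odd. The obstruction is now odd, whereas $H_2(M_v)^{\otimes2}$ is even. So it vanishes.
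\end{proof}

\begin{prp}\label{prp:zero}
The Orlov functor of $X(\X(\phi))$ is Morita equivalent to the tautological morphism $\G_m(E)\to\PP(\phi,0)$. The vertices correspond to cotangent fibers of the sheets $L_u$ and $M_v$.
\end{prp}
\begin{proof}
Substitute Lemma~\ref{lma:linear} in \eqref{eq:descent}. By Lemma~\ref{lma:seam}, the seam $N_a$ and the ball $U_a$ contribute the free category on $a$, $f^\vee:=\bar z_f$ and $a^*:=\bar s_a$, with $da^*=(-1)^{|a|}\sum f^\vee$.

The algebra $T(J(M_v))$ is obtained from the free product of the $T(J(N_\alpha))$, for $\alpha$ at $v$, by freely adjoining the $t_u$ and $h_v$. So the colimit is formed by identifying the objects at each $v$ and adjoining these generators. By Lemma~\ref{lma:seam}, $\epsilon_\alpha s_\alpha$ becomes $aa^*$ at a tail and
\[
-(-1)^{|a|+|a||s_a|}a^*a=-(-1)^{|a||a^*|}a^*a
\]
at a head. The same holds for $\epsilon_ez_e$. Thus \eqref{eq:J} becomes the differential of $\PP(\phi,0)$.

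The same computation for $S_f,D_f,L_u$ gives $\G_m(E)$. By naturality in Lemma~\ref{lma:seam}, the map between the colimits is the tautological one.
\end{proof}

The degrees of the arrows enter this presentation of $\W(P_j)$ only through their parities and the shifts in Lemma~\ref{lma:seam}. So the presentation remains valid if we change the grading of $P_j$ by adding a multiple of $\mu$ to the degree of one arrow, and its reduction modulo $\mu$ is unchanged. In the next statement we use this to assume that $|c_j|=3-n$ in $\Z$. We drop the index $j$.

\begin{prp}\label{prp:cap}
For each $\delta=\pm1$ there is a graded deformation equivalence $P\simeq X(\partial\T_\ell)$ under which the Orlov functor of $X(\T_\ell)$ becomes a morphism $\varPhi\colon\G_m(O)\to RO$ with
\[
\varPhi(f)=f,\qquad \varPhi(f^\vee)=\delta(-1)^{|f|}\partial_fc,\qquad \sum_u\varPhi(t_u)\in\sum_f[f,RO].
\]
\end{prp}
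\begin{proof}
We first compute over $\Z$. Since $\LL(N')\simeq\LL(S^{m-1})\simeq T(\Z z)$, Lemma~\ref{lma:seam} shows that $N'$ and $U$ contribute the free category on $b\colon x\to y$ and $b^\vee=\bar z$. The inclusion $S^{m-1}\times\{1\}\subset N'$ is a homotopy equivalence, so these are the images of the boundary generators with the same names. The contractible seam $N''$ glues $\W(\varDelta_\ell)$ to the object $\Cone(b)$. This replaces $\W(\varDelta_3)$ by $\W(\varDelta_{\ell+1})$, in which $b=f_1\cdots f_{\ell-1}$. Hence $\W(X(\T_\ell))$ is freely generated by the cycle $f_1,\dots,f_{\ell-1},b^\vee$, with zero differential.

The reversal in Lemma~\ref{lma:capbdry} takes place in the sector around one plumbing point. It identifies the free category on $b,b^\vee$ with the free category on $f_\ell,f_\ell^\vee$, preserving the two objects up to shift. In these categories each morphism space has rank at most one in each degree, and the generating arrows lie in the top degrees. Therefore $f_\ell=\pm b^\vee$ and $f_\ell^\vee=\pm b$. In particular $c$ has degree $|bb^\vee|=3-n$ for the grading coming from the cap. Gradings of $P$ form a torsor over $H^1(P;\Z)=\Z$ and are distinguished by $|c|$, so the two gradings agree.

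Extend scalars to $R$. As $\G_m(O)$ is semifree, the Orlov functor is represented by a dg-morphism $\varPhi\colon\G_m(O)\to RO$. After changing the signs of the generators of the target, we have $\varPhi(f_i)=f_i$ for all $i$ and $\varPhi(f_\ell^\vee)=\pm f_1\cdots f_{\ell-1}$. The equations $\varPhi([f,f^\vee]_u)=0$ determine the other $\varPhi(f_i^\vee)$ successively, because arrows can be cancelled in a path algebra. This gives the stated formula for one value of $\delta$.

The element $\varPhi(t_u)$ is a combination of cycles of degree $2-n$. It vanishes for $n>4$. For $n=4$ it is a multiple of $c_u^2$, where $c_u$ is the rotation of $c$ starting at $u$. As $c_u$ is odd, $c_u^2=\frac12[c_u,c_u]$. Every commutator of paths is a sum of commutators with arrows, which proves the last assertion.

To obtain the other sign, take a collar $S^{m-1}\times[0,1]$ of $S_{f_\ell}$ in its first sheet. Let $\tau$ be the cotangent lift of the diffeomorphism which rotates $S^{m-1}\times\{t\}$ in a fixed $2$-plane, through an angle growing from $0$ to $2\pi$. Since $m\geq3$, this diffeomorphism fixes a path across the collar. It changes the framing of the path by the generator of $\pi_1SO(m)$. Because of the twisting by spin structures, $\tau$ multiplies the class of the path by $-1$. So it negates $f_\ell$ and $f_\ell^\vee$, and fixes the other $f_i$ and $f_i^\vee$. Composing the identification with $\tau$ and negating $f_\ell$ in the target replaces $\delta$ by $-\delta$.
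\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cyclic}]
Glue the $j$th cap by the identification of Proposition~\ref{prp:cap} with $\delta=\delta_j$. The gradings agree modulo $\mu$. Attach critical handles to the non-frozen spheres of $\varLambda$, and call the resulting pair $(X,V)$. For sectors, attaching such a handle means gluing $T^*D^n$ along $T^*L_v$. Its Orlov functor is $R\langle t_v\rangle\to R$, $t_v\mapsto0$.

By Proposition~\ref{prp:zero}, $\W(X,V)$ is the pushout of $\PP(\phi,0)$ along these functors and the $\varPhi_j$. Now $\G_m(E)$ is semifree over $RE$, and $\PP(\phi,0)$ is obtained from $RQ\sqcup_{RE}\G_m(E)$ by freely adjoining the $a^*$ and $h_v$. Moreover $\varPhi_j$ is the identity on $RO_j$. So the homotopy pushout is computed by replacing the generators $f^\vee,t_u$ which do not belong to $F$ by their images. It has the same generators and differential as $\PP(F\subset Q,W)$, except that $\sum_vdh_v$ has the extra term
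\[
-\sum_j\sum_{u\in O_j}\phi(\varPhi_j(t_u))=-\sum_a[a,q_a].
\]
Here $q_a\in RQ$ can be taken with the degree and endpoints of $a^*$. Replacing the generator $a^*$ by $a^*-q_a$ removes the extra term. It changes neither $da^*$ nor the morphism from $\G_m(F)$.

By Lemma~\ref{lma:reduce}, the Orlov functor of $(X,V)$ is therefore Morita equivalent to $G$. The vertices of $F$ correspond to the cocores of $V$. Those of $Q$ correspond to the linking disks of the frozen spheres and the cocores of the new handles. Taking $n=\mu+3$ proves Theorem~\ref{thm:cyclic}, since $\G_{\mu+3}$ and $\G_3$ coincide as $\Z/\mu$-graded dg-algebras, as do $\G_{\mu+2}$ and $\G_2$.

Now let $\mu=0$. By Lemma~\ref{lma:sub}, $Z_0$ is subcritical. Its grading comes from a trivialization of the canonical bundle, since this holds on $X(\X(\phi))$ and the caps are contractible with connected boundary. The surgery formula \cite[Theorem 1.1]{AE}, \cite{BEE,EkL} identifies $CE^*(\varLambda;Z_0)$ with the endomorphism algebra of the linking disks and cocores above, and $\mathcal B$ with that of the cocores of $V$. Under these identifications the inclusion is the Orlov functor \cite[(1.1)]{Asp}. Theorem~\ref{thm:main} follows.
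\end{proof}

\section{Failure in dimension three}

From now on $\operatorname{char}\kk=0$. Hochschild homology and differential forms are taken over $\kk$.

\subsection{Poles of the Calabi--Yau form}

\begin{lma}\label{lma:K}
Let $X$ be as in Theorem~\ref{thm:three}, of dimension six. Then $\W(X)$ has a smooth Calabi--Yau class $\eta\in HH_3(\W(X))$ which lies in the $\kk$-span of the image of the Dennis trace $K_3(\W(X))\to HH_3(\W(X))$.
\end{lma}
\begin{proof}
The manifold $X$ has the homotopy type of a $3$-complex and $c_1(X)=0$, so $TX$ is trivial. Grading and orientation data are then maps to the second Postnikov truncation of $U(3)/O(3)$ \cite[Section 5.3]{GPS3}. On a $3$-complex such a map lifts, so our data come from a polarization. It is orientable by the assumption on the grading. We use three known results.
\begin{enumerate}
\item A polarized Weinstein manifold is Weinstein homotopic to one with an arboreal skeleton $\mathbb A$ \cite[Theorem 1.5]{AGEN}.
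\item Up to passing to opposites, $\Perf\W(X)$ is the category of global sections of the constructible cosheaf $\mathcal F$ of compact microsheaves on $\mathbb A$ \cite[Theorem 1.4]{GPS3}, \cite{NS}. This cosheaf is defined over $\Z$. Each costalk is zero or the category of perfect modules over a tree quiver \cite{Na}.
\item For an oriented polarization, $(\mathbb A,\mathcal F)$ is orientable in the sense of \cite[Sections 1.2 and 1.4]{ST}. An orientation gives a class of degree three in the global sections of the cosheafified Hochschild homology, and its image $\eta\in HH_3(\W(X))$ is a smooth Calabi--Yau class.
\end{enumerate}
Thus $\eta$ comes from $\pi_3\colim_\sigma HH(\mathcal F_\sigma)$, where $\sigma$ runs over the simplices of a triangulation of $\mathbb A$ adapted to $\mathcal F$. The integral form $\mathcal F_\sigma^\Z$ has a full exceptional collection, say of length $r$. So the trace $K(\mathcal F^\Z_\sigma)\otimes\kk\to HH(\mathcal F_\sigma)$ is the projection $K(\Z)^r\otimes\kk\to\kk^r$. Its fiber is $2$-connected, since $K_1(\Z)$ and $K_2(\Z)$ are finite. Colimits preserve connectivity, so the class lifts to $\pi_3\colim_\sigma K(\mathcal F^\Z_\sigma)\otimes\kk$. Map this lift to $K_3(\W(X))\otimes\kk$.
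\end{proof}

\begin{lma}\label{lma:pole}
Let $\KK\supset\kk$ be a field and let $\xi_1,\xi_2,\xi_3\in\KK$ be algebraically independent. Then $d\xi_1\wedge d\xi_2\wedge d\xi_3$ is not in the $\kk$-span of the image of $K_3(\KK)\to HH_3(\KK)=\Omega^3_{\KK}$.
\end{lma}
\begin{proof}
Both functors commute with filtered colimits, so we may assume that $\KK$ is finitely generated. Choose a divisorial valuation ring $\mathcal O\subset\KK$, with uniformizer $\pi$, such that $\xi_1$ has a pole while $\xi_2,\xi_3$ are regular with algebraically independent residues. Then $d\pi,d\xi_2,d\xi_3$ are part of a basis of $\Omega^1_{\mathcal O}$. Hence $d\xi_1\wedge d\xi_2\wedge d\xi_3$ has a pole of order at least two.

Let $\omega$ be the trace of a class in $K_3(\KK)$. The trace is compatible with the localization sequences for $\Perf\mathcal O\to\Perf\KK$. By d\'evissage in $K$-theory, the boundary of $\omega$ comes from $HH_2(\mathcal O/\pi)$, so it is killed by $\pi$. The boundary map is $\mathcal O$-linear, and therefore $\pi\omega\in\Omega^3_{\mathcal O}$.
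\end{proof}

\subsection{The example}
Let $Q$ have vertices $0$ and $1$, loops $x,y,z$ at $0$, loops $r,s$ at $1$, and arrows $p_i\colon1\to0$ and $q_i\colon0\to1$ for $1\leq i\leq6$. Put
\[
W=xyz-xzy+\sum_{i=1}^6(rp_iq_i+sp_i\lambda_iq_i),\qquad(\lambda_1,\dots,\lambda_6)=(0,1,-1,x,y,z).
\]
Write $\G=\G_3(Q,\varnothing,W)$, and let $S_0,S_1$ be its simple modules at the vertices.

Let $B$ be a commutative $\kk$-algebra and $\xi\in B^3$. Let $M_\xi$ be the $\G\otimes B$-module $B$, placed at the vertex $0$, on which $x,y,z$ act by $\xi_1,\xi_2,\xi_3$ and the other generators act by zero. Put
\[
\EE_\xi=\Ext^*_{\G\otimes B}(M_\xi\oplus(S_1\otimes B),M_\xi\oplus(S_1\otimes B)).
\]
Translating $x,y,z$ by $\xi$ turns $M_\xi$ into $S_0\otimes B$. Up to cyclic equivalence it turns $W$ into a potential whose lowest order part is the cubic
\begin{equation}\label{eq:cubic}
xyz-xzy+\sum_i\bigl(r+\lambda_i(\xi)s\bigr)p_iq_i.
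\end{equation}
So $\EE_\xi^1$, $\EE_\xi^2$ and $\EE_\xi^3$ have bases dual to the generators $a$, $a^*$ and $h_v$, and the product is dual to the quadratic part of the differential. Let $e_1,e_2,e_3$ be dual to $x,y,z$, and let $\omega_0,\omega_1$ be dual to $h_0,h_1$. We record three consequences.
\begin{enumerate}
\item[(a)] The $e_i$ generate an exterior algebra, and $e_1e_2e_3=\pm\omega_0$.
\item[(b)] The products of the elements dual to $p_1$ and $p_1^*$, in the two orders, are $\pm\omega_0$ and $\pm\omega_1$.
\item[(c)] The triple product of the elements dual to $\{r,s\}$, $\{p_i\}$ and $\{q_i\}$ is a pencil of $6\times6$ matrices. By \eqref{eq:cubic}, in a suitable coordinate on the projective line its determinant vanishes at $0,1,-1,\xi_1,\xi_2,\xi_3$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $S_0,S_1$ embed as proper modules $S_0',S_1'$ over $\W=\W(X)$. If $\dim X=2n$, then $\W$ is smooth and $n$-Calabi--Yau \cite{Ga}. Its proper modules therefore satisfy Serre duality in degree $n$ \cite[Theorem 3.1]{BD}. Applied to $S_1'$ this forces $n=3$. Let $\eta$ be the class from Lemma~\ref{lma:K}.

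\emph{Step 1: a module over a field.} Take $B=\kk[[\xi_1,\xi_2,\xi_3]]$, with fraction field $\KK$. The module $M_\xi$ is a formal deformation of $S_0$, so it is given by a Maurer--Cartan element of $\REnd(S_0)\widehat\otimes\mathfrak m_B$. Transporting this element through the embedding gives a deformation of $S_0'$ with values in $\Perf B$. Twisting the embedding by the same element identifies the endomorphism dg-algebras of the two deformations, including the morphisms to and from $S_1$ and $S_1'$. Since $\G$ and $\W$ are smooth, these algebras commute with extension of scalars. We obtain a module $M'\colon\W\to\Perf\KK$ and a quasi-isomorphism
\begin{equation}\label{eq:qi}
\REnd_{\W\otimes\KK}(M'\oplus(S_1'\otimes\KK))\simeq\REnd_{\G\otimes\KK}(M_\xi\oplus(S_1\otimes\KK)).
\end{equation}
It respects the summands, and on the second summand it is defined over $\kk$. We identify both cohomology algebras with $\EE_\xi$.

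\emph{Step 2: Kodaira--Spencer classes.} Let $D$ be any $\kk$-derivation of $\KK$, continuous or not. Extending scalars along $1+\varepsilon D\colon\KK\to\KK[\varepsilon]/\varepsilon^2$ gives a first order deformation of $M'$. Write its class in $\Ext^1(M',M')$ as $\kappa(D)=\sum\beta_ie_i$. We claim that
\begin{equation}\label{eq:KS}
\beta_i=D\xi_i.
\end{equation}
We compute in two ways the Ext algebra of the sum of this deformation and $S_1'\otimes\KK[\varepsilon]/\varepsilon^2$. By extension of scalars it is $\EE_{\xi+\varepsilon D\xi}$. It is also obtained by twisting the left side of \eqref{eq:qi} by $\varepsilon\kappa(D)$, and the same twist of the right side gives $\EE_{\xi+\varepsilon\beta}$. So these two algebras are isomorphic, by a map which preserves the idempotents and is the identity modulo $\varepsilon$.

By (c), we get a projective transformation, equal to the identity modulo $\varepsilon$, which matches the two sets of six points. The six points are distinct modulo $\varepsilon$, so they are matched in order. The transformation fixes $0,1,-1$ and is therefore the identity. This proves \eqref{eq:KS}.

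\emph{Step 3: the $3$-form.} Cap product with $\eta$, followed by the trace of perfect complexes, defines maps $\tr\colon\Ext^3(L,L)\to\KK$ for all modules $L\colon\W\to\Perf\KK$. These are graded cyclic and compatible with extension of scalars, and they induce Serre duality. Hence $\tr(\omega_1)\in\kk^\times$. By (b), $\tr(\omega_0)\in\kk^\times$ as well.

Pullback along $M'$ is a ring homomorphism
\[
HH^*(\KK)\to HH^*(\W,\Hom_{\KK}(M',M'))=\Ext^*_{\W\otimes\KK}(M',M'),
\]
and it sends a derivation $D$ to $\pm\kappa(D)$. On $HH_*(\KK)=\Omega^*_{\KK}$, cap product with $D$ is contraction. Naturality of the cap product, \eqref{eq:KS} and (a) now give
\[
(M'_*\eta)(D_1,D_2,D_3)=\pm\tr\bigl(\kappa(D_1)\kappa(D_2)\kappa(D_3)\bigr)=\pm\tr(\omega_0)\det(D_i\xi_j),
\]
with signs independent of the derivations $D_1,D_2,D_3$. Therefore $M'_*\eta=\pm\tr(\omega_0)\,d\xi_1\wedge d\xi_2\wedge d\xi_3$ in $\Omega^3_{\KK}$. By Lemma~\ref{lma:K} this form lies in the $\kk$-span of the image of $K_3(\KK)$. This contradicts Lemma~\ref{lma:pole}.
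\end{proof}

\end{document}
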